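\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Rep}{\mathbf{Rep}_{\mathbb{Q}_p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The monodromy of log-decay $F$-isocrystals via canonical heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F=k((T))$, with $k$ a finite field of characteristic $p$. Fontaine attaches an \'etale $(\phi,\nabla)$-module to each $p$-adic representation of $G_F$. A theorem of Kramer-Miller states that this module has $r$-log-decay exactly when the highest ramification break of the representation modulo $p^n$ is $O(p^{rn})$. We give a short proof, valid in every rank, for every $r>0$ and for every Frobenius lift. In place of log-decay period rings and Galois cohomology, it uses a canonical height on Fontaine's module and the commutation rule between $\phi$ and $\nabla$.
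\end{abstract}

\section{Introduction}

\subsection{Representations and $F$-isocrystals in positive characteristic}

On a smooth curve over a finite field $k$ of characteristic $p$, the $p$-adic representations of the fundamental group correspond to unit-root $F$-isocrystals (see \cite{Katz}, \cite{Crew}). At a missing point of the curve the correspondence takes a concrete form. Let $F=k((T))$, with absolute Galois group $G_F$. Let $W$ be the ring of Witt vectors of $k$, let $\OO$ be the $p$-adic completion of $W((T))$, and put $\E=\OO[1/p]$. Fontaine \cite{Fontaine} constructs an equivalence $V\mapsto D(V)$ from $p$-adic representations of $G_F$ to \'etale $(\phi,\nabla)$-modules over $\E$.

Let $\E^\dagger\subset\E$ be the field of series that converge on some annulus of outer radius $1$. Tsuzuki \cite{Tsuzuki} proves that $D(V)$ descends to a module $D^\dagger(V)$ over $\E^\dagger$ if and only if $V$ has finite monodromy, meaning that inertia has finite image.

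\subsection{$F$-isocrystals with logarithmic decay}

Dwork and Sperber \cite{DS} showed that unit-root $F$-isocrystals coming from geometry satisfy a weaker condition than overconvergence. For $r>0$ it is described by the ring
\[
\E^r=\Big\{\sum a_iT^i\in\E \ \Big|\ v_p(a_i)-\tfrac1r\log_p(-i)\text{ is bounded below for } i<0\Big\}.
\]

\subsubsection{The local theorem}

Write $G_F^u$ for the ramification groups in the upper numbering. Let $\Rep^r(G_F)$ be the category of representations $V$ for which there are a stable lattice $L$ and a constant $c>0$ such that $G_F^{cp^{rn}}$ acts trivially on $L/p^nL$ for all $n$. Fix any Frobenius lift $\sigma$ on $\E^r$. The following is the main theorem of Kramer-Miller's paper \cite[Theorem 1.2]{KM}.

\begin{theorem}\label{main}
For every $r>0$ there is an equivalence of categories
\[
D^r:\ \Rep^r(G_F)\longrightarrow\big\{\text{\'etale $(\phi,\nabla)$-modules over $\E^r$}\big\}
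\]
with $D^r(V)\otimes_{\E^r}\E=D(V)$. If $\sigma$ preserves $\E^\dagger$ and $V$ has finite monodromy, then $D^\dagger(V)\otimes_{\E^\dagger}\E^r=D^r(V)$.
\end{theorem}

The proof in \cite{KM} builds rings and modules of Witt vectors with prescribed growth, embeds $\E^r$ and its unramified extensions in them, and then climbs the tower of fields cut out by $V$. Each step of the tower requires a bound on Galois cohomology in one direction, and a comparison of lower and upper breaks in the other.

We work instead inside the lattice $M\subset D(V)$ attached to $L$. The order of the pole of $x\in M$ modulo $p^{n+1}$ depends on a basis, but Tate's limiting process turns it into a \emph{canonical height} $h_n$ with $h_n(\phi x)=p\,h_n(x)$. The elements of height $O(p^{rn})$ form the only possible descent of $D(V)$, so full faithfulness is automatic. Ramification enters once: if $\theta=\nabla(T\frac{d}{dT})$, the highest break of $L/p^{n+1}L$ is determined by the $T$-adic radius of convergence of $(1+z)^\theta$ modulo $p^{n+1}$. The theorem then follows from three short recursions, all coming from the rule $\theta\phi=p\phi\theta$ for the lift $T\mapsto T^p$.

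Beyond standard algebra, the equivalence uses only Fontaine's theorem and the definition of the upper numbering. The argument also covers $r<1$, where the one in \cite{KM} is incomplete (Remark \ref{small r}).

\subsubsection{Earlier work}

The theorem and the rings of Section \ref{rings} are from \cite{KM}. The sequel \cite{KM2} proves the ramification bound in rank one, together with finer results. Describing ramification by the splitting of a cover over a disc is the idea behind the theory of Abbes and Saito \cite{AS}; see also Xiao \cite{Xiao}. Our Proposition \ref{radius} is an elementary form of this idea. It is a torsion analogue of the relation between breaks and $p$-adic radii of convergence surveyed in \cite{Kedlaya1}. Abrashkin \cite{Abrashkin} recovers the ramification of torsion representations from $\nabla$ in another way, under a nilpotence hypothesis. The contraction in Proposition \ref{descent} is modeled on the way Cherbonnier and Colmez \cite{CC} use the operator $\psi$ to reduce poles, and Proposition \ref{converse} is a version of Dwork's trick of enlarging a disc of convergence by Frobenius. Changing the Frobenius lift by Taylor's formula is standard.

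\subsection{Outline of article}

Sections \ref{rings} and \ref{modules} introduce the rings and modules. Section \ref{heights} defines the heights and the functor $D^r$. Section \ref{ramification} proves the ramification criterion, and Section \ref{proof} proves Theorem \ref{main}. Section \ref{global} deduces the global results of \cite{KM}.

\section{Local log decay rings}\label{rings}

Fix $r>0$ and put $\lambda=p^r$ and $\kappa=1/(\lambda-1)$. Bernoulli's inequality gives
\begin{equation}\label{bernoulli}
s+j\le s\lambda^j\qquad\text{for real $s\geq\kappa$ and integers $j\geq0$.}
\end{equation}
For $x=\sum a_iT^i\in\OO$ let $\ell_n(x)=\max\{-i \mid a_i\notin p^{n+1}W\}$ be the order of the pole of $x$ modulo $p^{n+1}$. It is $-\infty$ if $x\in p^{n+1}\OO$ or $n<0$. For a vector or a matrix we take the maximum over the entries. We have
\begin{gather*}
\ell_n(x+y)\le\max(\ell_n(x),\ell_n(y)),\qquad \ell_n(px)=\ell_{n-1}(x)\le\ell_n(x),\\
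\ell_n(xy)\le\max_{i+j=n}\big(\ell_i(x)+\ell_j(y)\big)\le\ell_n(x)+\ell_n(y).
\end{gather*}
In this notation $\OO^r=\E^r\cap\OO$ is the set of $x$ with $\ell_n(x)\le O(\lambda^n)$. Put $\theta=T\frac{d}{dT}$ and, for integers $c>0$,
\[
S_c=\{x\in\OO\mid \ell_n(x)\le c(\lambda^n-1)\text{ for all }n\geq0\}.
\]

\begin{lemma}\label{field}
The set $S_c$ is a $p$-adically closed subring of $\OO$, stable under $\theta$. If $x\in\OO^r$, then $T^cx$ and $px$ lie in $S_c$ for large $c$. The set $\E^r$ is a dense subfield of $\E$.
\end{lemma}

\begin{proof}
The first claim follows from $(\lambda^i-1)+(\lambda^j-1)\le\lambda^{i+j}-1$, and the second from the definitions. The ring $\OO^r$ contains $W((T))$, so it is dense in $\OO$. If $x\in\OO^r$ is nonzero modulo $p$, choose $y\in W((T))$ with $1-xy\in p\OO^r$. Then $1-xy$ lies in some $S_c$, and so does $(xy)^{-1}=\sum_j(1-xy)^j$.
\end{proof}

A \emph{Frobenius} is a map $\sigma(\sum a_iT^i)=\sum\sigma(a_i)\sigma(T)^i$, where $\sigma$ acts on $W$ by the Witt vector Frobenius and $\sigma(T)\in T^p+p\OO^r$. We write $\sigma_0$ for the one with $\sigma_0(T)=T^p$.

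\begin{lemma}\label{sigma}
We have $\ell_n(\sigma x)=p\,\ell_n(x)+O(\lambda^n)$, uniformly in $x\in\OO$.
\end{lemma}

\begin{proof}
For $\sigma_0$ there is no error term. In general write $\sigma(T)=T^p\omega$, and choose $c$ with $\omega^{\pm1}\in S_c$. Then $\sigma x-\sigma_0x=\sum\sigma(a_i)T^{pi}(\omega^i-1)$ with $\omega^i-1\in S_c\cap p\OO$. Hence
\[
\ell_n(\sigma x-\sigma_0x)\le p\,\ell_{n-1}(x)+c\lambda^n .
\]
This gives $\ell_n(\sigma x)\le p\,\ell_n(x)+c\lambda^n$. By induction on $n$ it also gives $p\,\ell_n(x)\le\ell_n(\sigma x)+c(1+\lambda+\dots+\lambda^n)$.
\end{proof}

\section{$(\phi,\nabla)$-modules over $\E$ and $\E^r$}\label{modules}

A \emph{$(\phi,\nabla)$-module} over $\E$ or $\E^r$ is a finite dimensional vector space with a connection $\nabla$ and a $\sigma$-semilinear map $\phi$ whose linearization is a horizontal isomorphism. It is \emph{\'etale} if its slopes over $\E$ are zero. We write $\nabla x=\theta(x)\,dT/T$.

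Let $\Ot$ be the completed maximal unramified extension of $\OO$. It carries an action of $G_F$, which commutes with the canonical extensions of $\sigma$ and $\theta$. Let $V$ be a continuous $\Q_p$-representation of $G_F$ of dimension $d>0$, and let $L\subset V$ be a stable lattice. Throughout the paper
\[
M=(\Ot\otimes_{\Z_p}L)^{G_F},\qquad D(V)=M[1/p],\qquad \phi=\sigma\otimes1,\qquad\theta=\theta\otimes1 .
\]
Of these, only $\phi$ depends on $\sigma$.

\begin{theorem}[Fontaine \cite{Fontaine}; see also {\cite[\S3.2]{Kedlaya2}}]\label{fontaine}
The functor $D$ is an equivalence from continuous $\Q_p$-representations of $G_F$ to \'etale $(\phi,\nabla)$-modules over $\E$. The $\OO$-module $M$ is free of rank $d$, the map $\phi$ takes bases of $M$ to bases, and $\Ot\otimes_\OO M=\Ot\otimes_{\Z_p}L$.
\end{theorem}

Given a basis $\ba$ of $M$, written as a row, we define $C\in GL_d(\OO)$ by $\phi(\ba)=\ba C$. We define $\ell_n$ on $M$ through the coordinates in $\ba$.

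Put $\theta_m=\binom{\theta}{m}$. Since $\theta$ is a derivation, the Taylor map
\[
\tau=(1+z)^\theta=\sum_{m\geq0}z^m\theta_m
\]
is a ring homomorphism $\Ot[1/p]\to\Ot[1/p][[z]]$. On $\OO$ it is $x(T)\mapsto x(T(1+z))$, so it maps $\OO$ to $\OO[[z]]$. Unique lifting along \'etale maps shows that it maps each finite unramified extension $\OO'$ of $\OO$ to $\OO'[[z]]$. Thus every $\theta_m$ preserves $\Ot$ and $M$. On $\OO$ it does not increase $\ell_n$. The Leibniz rule $\theta_m(bx)=\sum_i\theta_{m-i}(b)\theta_i(x)$ therefore gives
\begin{equation}\label{leibniz}
\ell_n(\theta_m(bx))\le\ell_n(b)+\max_{i\le m}\ell_n(\theta_ix)\qquad(b\in\OO,\ x\in M).
\end{equation}

\begin{definition}
A \emph{model} of $D(V)$ is an $\E^r$-subspace $N$, stable under $\phi$ and $\theta$, such that $N\otimes_{\E^r}\E=D(V)$.
\end{definition}

A model is dense in $D(V)$, so it contains a basis $\ba$ of $M$. We call such a basis \emph{adapted}. It is also a basis of $N$, so $C$, $C^{-1}$ and the coordinates of each $\theta_m\ba$ have entries in $\OO^r$.

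\begin{lemma}\label{change}
A model for one Frobenius $\sigma$ is a model for any other Frobenius $\sigma'$.
\end{lemma}

\begin{proof}
Write $\sigma'(T)=\sigma(T)(1+w)$ with $w\in p\OO^r$. The ring endomorphism $\sum_m w^m\sigma\theta_m$ of $\Ot$ lifts the $p$-th power map and agrees with $\sigma'$ on $\OO$, so it equals $\sigma'$. Thus $\phi'=\sum_m w^m\phi\theta_m$ on $M$. Modulo $p^{n+1}$ only the terms with $m\le n$ survive.

Let $\ba$ be an adapted basis. Choose $c$ so that $w$ and the coordinates of $T^c\theta\ba$ lie in $S_c$. By induction, $m!\,\theta_m\ba=\theta(\theta-1)\cdots(\theta-m+1)\ba$ has coordinates in $T^{-cm}S_c$. Since $v_p(m!)\le m$, we get $\ell_{n-m}(\theta_m\ba)\le cm+c\lambda^n$. By Lemma \ref{sigma},
\[
\ell_n(w^m\phi\theta_m\ba)\le\ell_n(w^m)+\ell_{n-m}(\phi\theta_m\ba)\le O(\lambda^n)
\]
uniformly in $m\le n$. So $\phi'(\ba)$ has coordinates in $\OO^r$.
\end{proof}

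\section{Canonical heights and the functor $D^r$}\label{heights}

Fix a basis of $M$. In coordinates $\phi$ is $x\mapsto C\sigma(x)$. So Lemma \ref{sigma} shows that $\ell_n(\phi x)$ and $p\,\ell_n(x)$ differ by at most
\[
K_n=\max(\ell_n(C),\ell_n(C^{-1}))+O(\lambda^n).
\]
Summing a geometric series, we see that the \emph{canonical height}
\[
h_n(x)=\lim_{j\to\infty}p^{-j}\ell_n(\phi^jx)
\]
exists and satisfies
\begin{equation}\label{compare}
\ell_n(x)-K_n\le h_n(x)\le\ell_n(x)+K_n\qquad(x\in M).
\end{equation}
It depends only on $x$ modulo $p^{n+1}$, and
\[
h_n(\phi x)=p\,h_n(x),\qquad h_n(x\pm y)\le\max(h_n(x),h_n(y)),\qquad h_n(px)=h_{n-1}(x)\le h_n(x).
\]
The limit removes any error that is bounded for fixed $n$. Hence $h_n$ is independent of the basis. For the same reason, a $\phi$-equivariant $\OO$-linear map does not increase $h_n$, and a $\phi$-equivariant $\OO$-bilinear map satisfies
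\begin{equation}\label{pairing}
h_n(\langle x,y\rangle)\le h_n(x)+h_n(y).
\end{equation}

\begin{definition}
We set $D^r(V)=\{x\in M\mid h_n(x)\le O(\lambda^n)\}[1/p]$.
\end{definition}

\begin{proposition}\label{unique}
The set $D^r(V)$ is a $\phi$-stable $\E^r$-subspace of $D(V)$, independent of $L$ and functorial in $V$. Every model of $D(V)$ equals $D^r(V)$.
\end{proposition}

\begin{proof}
In a basis adapted to a model $N$ we have $K_n=O(\lambda^n)$, so \eqref{compare} gives $N=D^r(V)$. In particular $D^r(\Q_p)=\E^r$. For general $V$, apply \eqref{pairing} to $\OO\times M\to M$ to see that $D^r(V)$ is an $\E^r$-subspace. It is $\phi$-stable because $h_n\phi=p\,h_n$. Finally, any morphism of representations respects given lattices after multiplication by a power of $p$, and then it does not increase heights.
\end{proof}

\begin{remark}
This is the functor of \cite{KM}, although we will not use that fact. There $\Ot$ is embedded, compatibly with Frobenius, in a ring of Witt vectors. One sets $w_n(\sum p^i[x_i])=\min_{i\le n}v_T(x_i)$ and asks that $-w_n(x)\le O(\lambda^n)$ for $x\in M\subset\Ot\otimes L$. Under the embedding $T=[\bar T]\omega$ with $\omega\equiv1\bmod p$, and the powers of $\omega$ take finitely many values modulo $p^{n+1}$. Comparing $\sum a_i[\bar T]^i\omega^i$ with $\sum a_i[\bar T]^i$ as in Lemma \ref{sigma} shows that, for fixed $n$, the functions $-w_n$ and $\ell_n$ differ by a bounded amount on $\OO$, and hence on $M$. Since $w_n\phi=p\,w_n$, it follows that $h_n=-w_n$.
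\end{remark}

\section{Ramification theory}\label{ramification}

In this section $n$ is fixed, and no uniformity in $n$ is needed.

\begin{proposition}\label{radius}
Let $\ba$ be a basis of $M$ and let $u>0$. Then $G_F^u$ acts trivially on $L/p^{n+1}L$ if and only if $\ell_n(\theta_m\ba)-mu\to-\infty$ as $m\to\infty$.
\end{proposition}

\begin{proof}
Let $F'=k'((\pi))$ be the extension cut out by $L/p^{n+1}L$. Let $H$ be its Galois group, $H_0$ the inertia group, and $e=|H_0|$. Write $T=\bar f(\pi)$ and lift $\bar f$ to $f\in\pi^eW(k')[[\pi]]^\times$. Through $T\mapsto f(\pi)$, the ring $B=W_{n+1}(k')((\pi))$ is the finite \'etale $\OO/p^{n+1}$-algebra lifting $F'$. Thus $B=(\Ot/p^{n+1})^{G_{F'}}$. The action of $H$ on $B$ is $\OO$-linear, and so $\pi$-adically continuous. Put $v=\frac1e\operatorname{ord}_\pi$ on $B$ and on $F'$. It restricts to $-\ell_n$ on $\OO/p^{n+1}$.

For $t>0$ let $B\{y\}_t$ be the ring of series $\sum b_my^m$ with $v(b_m)+mt\to\infty$. It is complete for $v_t=\min_m(v(b_m)+mt)$. A bar will denote reduction modulo $p$. For $b\in B\{y\}_t$,
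\begin{equation}\label{powers}
v_t(\bar b)\geq s\quad\Longrightarrow\quad v_t(b^m)\geq ms-O(1).
\end{equation}
Indeed, $\bar b$ has a lift $b'$ with $v_t(b')\geq s$, and $b^{p^n}=b'^{\,p^n}$.

Let $\mathbf e$ be a basis of $L$ and write $\ba=\mathbf eA$. Modulo $p^{n+1}$ the matrix $A$ lies in $GL_d(B)$, and its stabilizer in $H$ is trivial. Also $\theta_m\ba=\ba A^{-1}\theta_m(A)$. So we must show that $H^u=1$ if and only if $\tau(A)$ has entries in $B\{z\}_u$.

Put $Z=f(\pi(1+y))/f(\pi)-1\in yB[[y]]$. For $x\in B$ we have the chain rule
\begin{equation}\label{chain}
x(\pi(1+y))=\sum_m\theta_m(x)Z^m,
\end{equation}
because both sides are homomorphisms from the \'etale algebra $B$ to $B[[y]]$ that agree on $\OO/p^{n+1}$ and modulo $y$. The series $Z$ and $x(\pi(1+y))$ have bounded coefficients, so they lie in $B\{y\}_t$ for all $t>0$.

For $g\in H_0$ put $y_g=g(\pi)/\pi-1\in B$. The series $\bar f(X)-T\in k'[[\pi]][[X]]$ has Weierstrass degree $e$, and its roots are the $e$ conjugates of $\pi$ under $H_0$. Hence
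\[
\bar Z=U\prod_{g\in H_0}(y-\bar y_g)\quad\text{with }U\in k'[[\pi,y]]^\times,\qquad\text{so}\qquad v_t(\bar Z)=\sum_{g\in H_0}\min(t,v(\bar y_g)).
\]
The last sum is the value at $et$ of the Herbrand function of $F'/F$ (see \cite[IV, \S3]{Serre}). Choose $t>0$ with $v_t(\bar Z)=u$. Then the definition of the upper numbering reads
\[
H^u=\{g\in H_0\mid v(\bar y_g)\geq t\}.
\]
By \eqref{powers}, the substitution $z\mapsto Z$ defines a continuous map $\iota:B\{z\}_u\to B\{y\}_t$.

Suppose that $H^u=1$. The product formula gives $\bar Z=\alpha y(1+\eta)$ with $\alpha\in F'^\times$ and $v_t(\eta)>0$. So modulo $p$ the map $\iota$ differs from the isometric bijection $z\mapsto\alpha y$ by an operator of norm less than $1$. It is therefore surjective modulo $p$, and hence surjective. Thus the left side of \eqref{chain} is $\iota(\xi)$ for some $\xi\in B\{z\}_u$. The linear coefficient of $Z$ is a unit, so $z\mapsto Z$ is injective on $B[[z]]$, and $\xi=\tau(x)$. This proves $\tau(B)\subset B\{z\}_u$.

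Conversely, suppose that $\tau(x)\in B\{z\}_u$, so that \eqref{chain} converges in $B\{y\}_t$. Let $g\in H^u$. By \eqref{powers}, evaluation at $y=y_g$ is a continuous homomorphism $B\{y\}_t\to B$. It sends $x(\pi(1+y))$ to $g(x)$ and $Z$ to $g(T)/T-1=0$. So \eqref{chain} gives $g(x)=x$. If this holds for all entries of $A$, then $g=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

It suffices to prove that
\begin{equation}\label{goal}
D(V)\text{ has a model if and only if }V\in\Rep^r(G_F).
\end{equation}
Indeed, Proposition \ref{unique} then shows that $D^r$ is a functor from $\Rep^r(G_F)$ to \'etale $(\phi,\nabla)$-modules over $\E^r$, with $D^r(V)\otimes\E=D(V)$. It is fully faithful because $D$ is fully faithful and extension of scalars is faithful. By Theorem \ref{fontaine}, any \'etale module $N$ over $\E^r$ is a model of some $D(V)$. Then $V\in\Rep^r(G_F)$ and $N=D^r(V)$, so $D^r$ is essentially surjective. In the case of finite monodromy, $D^\dagger(V)\otimes\E^r$ is a model, so it equals $D^r(V)$.

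Propositions \ref{theta} and \ref{descent} prove the ``if'' part of \eqref{goal}, and Proposition \ref{converse} proves the other part. By Lemma \ref{change} we may assume that $\sigma=\sigma_0$. Then
\[
\theta\phi=p\phi\theta,\qquad\text{and so}\qquad (1+z)^\theta\phi=\phi\sum_i\big((1+z)^p-1\big)^i\theta_i .
\]
The polynomial $((1+z)^p-1)^i$ is monic of degree $pi$ and lies in the ideal $(p,z^p)^i$. Comparing coefficients of $z^m$ gives a finite sum
\begin{equation}\label{key}
\theta_m\phi=\sum_{j\geq0}b_{m,j}\,p^j\,\phi\,\theta_{\lfloor m/p\rfloor+j},\qquad b_{m,j}\in\Z,\qquad b_{m,0}=1\text{ if }p\mid m.
\end{equation}

\begin{proposition}\label{theta}
Suppose that $G_F^{u_n}$ acts trivially on $L/p^{n+1}L$ for all $n\geq 0$, where $u_n=c\lambda^n$ and $c>0$. Then $h_n(\theta x)\le h_n(x)+(1+\kappa)u_n$ for all $x\in M$.
\end{proposition}

\begin{proof}
Let $\epsilon_n\geq0$ be the least constant such that
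\[
h_n(\theta_mx)\le h_n(x)+mu_n+\epsilon_n\qquad\text{for all }m\geq0\text{ and }x\in M.
\]
It is finite by Proposition \ref{radius}, \eqref{leibniz} and \eqref{compare}. By \eqref{key},
\[
\phi\theta_mx=\theta_{pm}\phi x-\sum_{j\geq1}b_{pm,j}\,p^j\phi\theta_{m+j}x .
\]
Take heights and divide by $p$. The first term on the right contributes at most $h_n(x)+mu_n+\epsilon_n/p$. The term with index $j\le n$ contributes at most $h_n(x)+(m+j)u_{n-j}+\epsilon_{n-j}$, and the others vanish modulo $p^{n+1}$. Therefore
\[
\epsilon_n\le\max\Big(\epsilon_n/p,\ \max_{1\le j\le n}(ju_{n-j}+\epsilon_{n-j})\Big).
\]
If $\epsilon_n\le\epsilon_n/p$ then $\epsilon_n=0$. So induction and \eqref{bernoulli} give $\epsilon_n\le\kappa u_n$. Now take $m=1$.
\end{proof}

\begin{proposition}\label{descent}
If $V\in\Rep^r(G_F)$, then $D^r(V)$ is a model of $D(V)$.
\end{proposition}

\begin{proof}
By Proposition \ref{theta} there is $c>0$ with $h_n(\theta x)\le h_n(x)+c\lambda^n$ for all $n$ and $x$. In particular $\theta$ preserves $D^r(V)$. It remains to show that $D^r(V)\otimes\E=D(V)$.

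Fix $n\geq1$. Call $\delta\geq0$ \emph{admissible} if every $x\in M$ is congruent modulo $p^n$ to some $x'$ with
\[
h_n(x')\le h_{n-1}(x)+\delta .
\]
Deleting from the coordinates of $x$ the monomials divisible by $p^n$ gives an $x'$ with $\ell_n(x')=\ell_{n-1}(x)$. So some $\delta$ is admissible, by \eqref{compare}. We use Frobenius to improve it.

Given $x$, choose $y=\phi x+p^nt$, with $t\in M$, such that $h_n(y)\le p\,h_{n-1}(x)+\delta$. We have $M=\bigoplus_{i=0}^{p-1}T^i\phi(M)$, and modulo $p$ the operator $\theta$ acts on the $i$-th summand by $i$. So $(1-\theta^{p-1})t\equiv\phi t_0\bmod p$ for some $t_0\in M$. Applying $1-\theta^{p-1}$ to $y$, we find
\[
\phi(x+p^nt_0)\equiv(1-\theta^{p-1})y+p^{p-1}\phi\theta^{p-1}x\mod p^{n+1}.
\]
The two terms on the right have $h_n$ at most $h_n(y)+(p-1)c\lambda^n$ and $p\,h_{n-1}(\theta^{p-1}x)$, respectively. Dividing by $p$ gives
\[
h_n(x+p^nt_0)\le h_{n-1}(x)+\delta/p+(p-1)c\lambda^n .
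\]
Thus $\delta/p+(p-1)c\lambda^n$ is admissible too. The iterates of this map converge to $pc\lambda^n$, so $2pc\lambda^n$ is admissible.

Starting from any $x_0\in M$, choose $x_n\equiv x_{n-1}\bmod p^n$ with $h_n(x_n)\le h_{n-1}(x_{n-1})+2pc\lambda^n$. The limit $x$ is congruent to $x_0$ modulo $p$, and $h_n(x)=h_n(x_n)\le O(\lambda^n)$. Hence $D^r(V)$ contains a basis of $M$.

The dual $V^\vee$ also lies in $\Rep^r(G_F)$, so $D^r(V^\vee)$ contains a basis of $M^\vee$. By \eqref{pairing}, pairing with this basis embeds $D^r(V)$ in $D^r(\Q_p)^d=(\E^r)^d$. So $D^r(V)$ has dimension at most $d$ and spans $D(V)$, as required.
\end{proof}

\begin{proposition}\label{converse}
If $D(V)$ has a model, then $V\in\Rep^r(G_F)$.
\end{proposition}

\begin{proof}
Let $\ba$ be an adapted basis and put $\beta_n(m)=\max_{i\le m}\ell_n(\theta_i\ba)$. Fix an integer $s\geq1+\kappa$. Since $\ba$ is adapted, there is $c>0$ such that
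\[
\ell_n(C)+\ell_n(C^{-1})\le c\lambda^n\quad\text{and}\quad\beta_n(ps)\le c\lambda^n\qquad\text{for all }n.
\]
Apply $\theta_i$, for $i\le m$, to $\ba=\phi(\ba)C^{-1}$. Using \eqref{leibniz}, \eqref{key} and $\ell_n(p^j\phi x)\le\ell_n(C)+p\,\ell_{n-j}(x)$, we obtain
\[
\beta_n(m)\le c\lambda^n+p\max_{0\le j\le n}\beta_{n-j}(l+j),\qquad l=\lfloor m/p\rfloor .
\]
We claim that $\beta_n(m)\le c(m-1)\lambda^n$ for all $m\geq s$. This holds for $m\le ps$ by the choice of $c$. For $m>ps$ we have $s\le l<m$, and we use induction, first on $n$ and then on $m$. By \eqref{bernoulli},
\[
\beta_{n-j}(l+j)\le c(l-1+j)\lambda^{n-j}\le c(l-1)\lambda^n .
\]
Hence $\beta_n(m)\le c\,(1+p(l-1))\lambda^n\le c(m-1)\lambda^n$, which proves the claim. By Proposition \ref{radius}, the group $G_F^{2c\lambda^n}$ acts trivially on $L/p^{n+1}L$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{small r}
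The bound on $\beta_n(ps)$ uses the log-decay of the connection, and for $r<1$ this cannot be avoided. The Frobenius matrix $\left(\begin{smallmatrix}1&T^{-1}\\0&1\end{smallmatrix}\right)$ has $r$-log-decay for every $r$. Its representation cuts out the Artin--Schreier--Witt tower $\sigma_0(\xi)-\xi=T^{-1}$, whose highest break modulo $p^{n+1}$ is $p^n$. The argument of \cite[Propositions 6.3 and 6.4]{KM} uses only the Frobenius matrix, so it cannot cover $r<1$.
\end{remark}

\section{Global $r$-log-decay $F$-isocrystals and genus growth}\label{global}

Let $X$ be a smooth, proper, geometrically connected curve over $k$ with a smooth formal lift $\mathcal X$. Let $Y$ be the complement of a finite set $\Sigma$ of $k$-points, and fix a lifted parameter $T$ at each $x\in\Sigma$. Let $V$ be a $p$-adic representation of $\pi_1(Y)$ with a stable lattice $L$, and write $V_x$ for its restriction to the local Galois group at $x$. By \cite{Katz} and \cite{Crew}, $L$ corresponds to a unit-root $F$-crystal $\mathcal M$ on $Y$, and the expansion of $\mathcal M[1/p]$ at $x$ is $D(V_x)$.

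We regard the log-decay sheaf of \cite{KM} as a Zariski sheaf $\OO_X^r$. Its sections on $U$ are the analytic functions on the tube of $U\cap Y$ whose expansions at the points of $U\cap\Sigma$ lie in $\E^r$. Let $X_n\to X$ be the cover cut out by $L/p^nL$ and let $d_n$ be its degree. Put $g_n=1-\chi_k(X_n,\OO_{X_n})$, which is the genus when $X_n$ is geometrically connected.

The following is \cite[Theorem 7.2]{KM}, with the exponent in (2) as it appears in the introduction and the proof there.

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item Each $V_x$ lies in $\Rep^r(G_F)$.
\item We have $g_n/d_n=O(p^{rn})$.
\item Each $D(V_x)$ descends to $\E^r$.
\item $\mathcal M[1/p]$ extends, with its Frobenius and connection, to a locally free $\OO^r_X$-module.
\end{enumerate}
The extension in (4) is unique and functorial in $V$.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives the equivalence of (1) and (3). Let $H_x$ be a decomposition group of $X_n/X$ at $x$. The Riemann--Hurwitz formula and Hilbert's formula for the different \cite[IV, Proposition 4]{Serre} give
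\[
\frac{2g_n-2}{d_n}=2g_0-2+\sum_{x\in\Sigma}\int_{-1}^\infty\Big(1-\frac1{|H_x^u|}\Big)\,du .
\]
Each integrand lies in $[\frac12,1]$ below the highest break and vanishes above it. So (1) and (2) are equivalent.

An extension as in (4) gives a model of each $D(V_x)$, so (4) implies (3). By Proposition \ref{unique}, the extension must be the sheaf $\mathcal M^r$ of sections whose expansions lie in the $D^r(V_x)$. This sheaf is functorial and stable under Frobenius and the connection whenever (3) holds.

It remains to show that (3) makes $\mathcal M^r$ free near each $x\in\Sigma$. Choose an affine open $U$ with $U\cap\Sigma=\{x\}$ such that $\mathcal M$ has a basis $\ba$ over $R=\Gamma(U-\{x\},\OO_{\mathcal X})$. By density, $D^r(V_x)$ has a basis $\ba P$ with $P\equiv1\bmod p$. Since $k((T))=R/p+k[[T]]$, successive approximation gives $P=P_1P_2$ with $P_1\in GL_d(R)$ and $P_2\in GL_d(W[[T]])$. Then $\ba P_1=\ba PP_2^{-1}$ is a basis both of $\mathcal M$ over $R$ and of $D^r(V_x)$. It is therefore a basis of $\mathcal M^r$ on $U$.
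\end{proof}

\end{document}
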